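\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{{\cal M}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\reg}{{\rm reg}}

\title{\Large\bf Sharp Phase Boundaries in Two-dimensional Electron Magnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a large two-dimensional electron gas in a harmonic well, isotropic or not, is diamagnetic. Our tool is an exact series for the magnetic moment which has no small denominators and converges geometrically at every field and positive temperature. For any interval of fields, we find the temperature above which paramagnetism disappears, up to an error that vanishes for large systems. It grows like the logarithm of the number of electrons, with a coefficient fixed by the simplest rational value which the ratio of the two normal frequencies takes in the interval. In the thermodynamical limit at fixed temperature we obtain an exact equation for the phase boundary. The diamagnetic fields then form a nowhere dense set, although their complement in a bounded interval has exponentially small measure at high temperature. The main asymptotic formulas are also proved in the canonical ensemble.
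\end{abstract}

\section{Introduction}

Gazeau, Hsiao and Jellal \cite{ghj} have computed by residues the thermodynamical potential and the magnetic moment of two-dimensional electrons in an isotropic harmonic well and a perpendicular field. From their series they recover the phase diagram of Ishikawa and Fukuyama \cite{ifu}. In terms of the normal frequencies $\om_\pm$, it consists of mesoscopic fluctuations for $k_BT\lesssim\hbar\om_-$, Landau diamagnetism for $k_BT\gtrsim\hbar\om_+$, and de Haas--van Alphen oscillations in between. They stress that these borders are qualitative. Sharper ones are hard to extract from their series, whose denominators $\sin(\pi k\om_\pm/\om_\mp)$ vanish on a dense set of fields.

Other parts of the picture are known. Gurevich and Shapiro \cite{gs} give the leading oscillating term of the zero-field susceptibility. Terra, Tiago and de Aguiar \cite{tta} find a large averaged paramagnetic response at commensurate frequencies. Periodic-orbit treatments are given in \cite{ruj,tan}. For general smooth potentials, Combescure and Robert \cite{coro} prove the Landau formula at temperatures large compared with $\hbar$. At temperatures of order $\hbar$ they treat a smoothed magnetization, under a nondegeneracy hypothesis which fails at commensurate fields. To our knowledge, the boundary of the diamagnetic phase has not been determined.

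The key step in our derivation is to sum neighbouring poles in pairs. That the two families of small denominators compensate each other goes back to Hardy and Littlewood \cite{hl}; see also \cite{bj,lar}. We write each pair as a divided difference, which can be differentiated in the field and estimated uniformly. Two main results follow.

The first concerns a system of about $N$ electrons and an interval of fields. If $p/q$ is the simplest rational value of $\om_+/\om_-$ in that interval, paramagnetism disappears at
\[
k_BT_c\sim\frac{\hbar\om_0}{4\pi^2\sqrt{pq}}\,\log N\quad(p>q),\qquad
k_BT_c\sim\frac{\hbar\om_0}{2\pi^2}\,\log N\quad(p=q=1),
\]
where $\om_0^2=\om_+\om_-$. In fact we obtain $T_c$ up to an additive error $o(1)$. The second result concerns the thermodynamical limit. There is then a unique transition temperature at almost every field. We give its equation and show that it is unbounded on every interval of fields. In this limit, therefore, no continuous curve such as $k_BT=\hbar\om_+$ bounds the Landau phase.

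Section 2 presents the model and the pairing. Section 3 establishes the exact expression of the thermodynamical potential. As a by-product, it disproves the order-one case of a conjecture of Larson \cite{lar} on Riesz means. Section 4 evaluates the magnetic moment in resonant, weak and strong fields. The main results are in Section 5, where we also correct two statements of \cite{ghj}. Section 6 treats a fixed number of electrons, and the conclusion indicates what remains open. Standard facts on the Fermi function are collected in the appendix.

\section{Hamiltonian and Resonances}

\subsection{Spectrum and magnetic moment}

We consider independent spinless electrons in a perpendicular field $H\ge0$, with
\begin{equation}
{\cal H}=\frac{({\bf P}+e{\bf A})^2}{2m_e}+\frac{m_e}{2}(\om_x^2X^2+\om_y^2Y^2),\qquad \om_x\ge\om_y>0 .
\end{equation}
This is the sum of two oscillators whose frequencies obey $\om_+\om_-=\om_x\om_y\equiv\om_0^2$ and $\om_+^2+\om_-^2=\om_x^2+\om_y^2+\om_c^2$, where $\om_c=eH/m_e$. We take $\hbar=k_B=\om_0=1$ and put
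\begin{equation}
a=\om_+=e^{s},\qquad b=\om_-=e^{-s},\qquad \al=\frac ab\ge1,\qquad L=\frac{a^2-b^2}{12}=\frac{\sinh 2s}{6}.
\end{equation}
The ratio $\al$ increases with $H$ from $\om_x/\om_y$ to infinity, and we use it to label the field. The levels are $x_j+y_m$, with $x_j=a(j+\frac12)$, $y_m=b(m+\frac12)$ and $j,m\ge0$.

Let $\Om=-T\,{\rm Tr}\log(1+e^{(\mu-{\cal H})/T})$ and $f(E)=(1+e^{(E-\mu)/T})^{-1}$. With $\mu_B$ the Bohr magneton, the magnetic moment is
\begin{equation}
M=-\frac{\pa\Om}{\pa H}=\frac{2\mu_B\om_c}{a^2-b^2}\,\M,\qquad
\M=-\pa_s\Om=-\sum_{j,m}(x_j-y_m)f(x_j+y_m).
\end{equation}
For $H>0$ the signs of $M$ and $\M$ agree, so the single function $\M(\al,T,\mu)$ describes all harmonic wells. Landau's value $M=-\frac13\mu_B^2\mu H$ corresponds to $\M=-L\mu$. We write $\mu_+=\max(\mu,0)$.

\subsection{Pairing the periods}

The two normal modes have periods $u_k=2\pi k/a$ and $v_l=2\pi l/b$, with $k,l\ge1$. We pair each $l$ with the integer $k_l$ nearest to $l\al$:
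\begin{equation}
l\al=k_l+\delta_l,\qquad -\tfrac12<\delta_l\le\tfrac12 .
\end{equation}
Since $\al\ge1$, the $k_l$ are distinct. An \emph{unpaired} integer $k\geq1$ is at distance at least $\frac12$ from $\al\mathbb Z$, so that
\begin{equation}
|\sin(\pi k/\al)|\ge 1/\al . \label{unp}
\end{equation}
For a pair $(k,l)=(k_l,l)$ we write $u=u_k$, $v=v_l$ and $t_l=\min(u,v)$. Then
\begin{equation}
v-u=2\pi b\,\delta_l,\qquad uv=4\pi^2kl,\qquad t_l\ge 2\pi bl . \label{uv}
\end{equation}
We parametrize the segment from $u$ to $v$ by $z\in[-1,1]$. Since $\pa_su=-u$ and $\pa_sv=v$,
\begin{equation}
\tau_z=\frac{u+v}2+z\,\frac{v-u}2,\qquad
\dot\tau_z\equiv\pa_s\tau_z=\frac{v-u}2+z\,\frac{u+v}2,\qquad \pa_s\dot\tau_z=\tau_z .
\end{equation}

A \emph{resonance} is a rational value $p/q$ of $\al$, in lowest terms. We attach to it
\begin{equation}
\tau_0=2\pi\sqrt{pq},\qquad \sigma=\frac12\log\frac{q\al}{p},\qquad R_0=R(\pi T\tau_0),\quad\mbox{where } R(x)=\frac{x}{\sinh x}.
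\end{equation}
For the pair $(np,nq)$ one has $\tau_z=n\tau_0(\cosh\sigma+z\sinh\sigma)$.

Intervals $I\subset[1,\infty)$ will always be closed and of positive length. By the Stern--Brocot construction \cite{gkp}, such an interval contains a fraction $p/q$ such that $k\ge p$ and $l\ge q$ for all $k/l\in I$. We call it the \emph{simplest resonance} of $I$.

For bounded $I$, the finitely many $(k,l)\ne(p,q)$ with $kl\le pq$ have $k/l\notin I$. Hence for small $\eta>0$, depending only on $I$, none of them satisfies $|l\al-k|<\eta$ at any $\al\in I$. By (\ref{uv}), $t_l\ge2\pi\sqrt{k_ll}-2\pi|\delta_l|$. After decreasing $\eta$ we thus have
\begin{equation}
\al\in I,\quad |\delta_l|<\eta,\quad (k_l,l)\ne(p,q)\quad\Longrightarrow\quad t_l\ge\max(\tau_0+\eta,\,2\pi bl). \label{gap}
\end{equation}

\section{Thermodynamical potential}

We start from the integral representation used in \cite{ghj} (see the appendix). For $0<\gamma<1/T$,
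\begin{gather}
\Om(\mu)=-\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}e^{\mu t}K(t)Z(t)\,dt, \label{int}\\
K(t)=\frac{\pi T}{t\sin\pi Tt},\qquad Z(t)={\rm Tr}\,e^{-t{\cal H}}=\frac1{4\sinh(at/2)\sinh(bt/2)} .\nonumber
\end{gather}
We shall also need
\begin{equation}
D(t)=\sum_{j,m}(x_j-y_m)e^{-t(x_j+y_m)}=Z(t)\Big[\frac a2\coth\frac{at}2-\frac b2\coth\frac{bt}2\Big]. \label{D}
\end{equation}

\subsection{An inequality for negative chemical potentials}

Let $\al>1$ and $h(x)=x\coth x$. Then
\[
tD(t)=\frac{t^2Z(t)}4\int_b^a\frac{h'(rt/2)}{rt/2}\,r\,dr,\qquad
\frac{h'(x)}x=\sum_{n\ge1}\frac{4\pi^2n^2}{(x^2+\pi^2n^2)^2}.
\]
Both $t^2Z(t)$ and $h'(x)/x$ are positive and decreasing on the positive axis. So $tD(t)$ is positive and decreases from its limit $L$ at $t=0$. For $\mu<0$, the fugacity expansion
\[
\M=-\sum_{n\ge1}(-1)^{n-1}e^{n\mu/T}D(n/T)
\]
is therefore alternating, with terms of decreasing size, and the second is at most half the first. Thus $-\M$ lies between $\frac12e^{\mu/T}D(1/T)$ and $e^{\mu/T}D(1/T)$. This persists at $\mu=0$ by continuity, and gives
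\begin{equation}
-LTe^{\mu/T}\le\M(\mu)<0\qquad(\mu\le0,\ \al>1). \label{neg}
\end{equation}

\subsection{Exact expression at every field}

We integrate $e^{\mu t}KZ$ around the rectangle with vertices $\pm\gamma\pm2\pi ib\xi$. In the strip $|{\rm Re}\,t|\le\gamma$ the poles are $0$, $\pm iu_k$ and $\pm iv_l$. Each interval $(k,k+1)$ contains at most one multiple of $\al$. Hence one of the values $\xi=k+\frac14,\ k+\frac12,\ k+\frac34$ is at distance at least $\frac14$ from $\mathbb Z\cup\al\mathbb Z$ and separates no pair. We let $\xi\to\infty$ through such values. On the horizontal sides $Z$ stays bounded and $K$ decays exponentially, so their contribution vanishes.

Since $KZ$ is even, the left side of the rectangle gives (\ref{int}) with $\mu$ replaced by $-\mu$. Therefore $\Om(\mu)-\Om(-\mu)$ is minus the sum of the residues. Put
\begin{equation}
w(\tau)=\frac{R(\pi T\tau)}{\tau^2},\qquad g(\tau)=w(\tau)\sin\mu\tau .
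\end{equation}
When they are simple, the poles $\pm iu_k$ and $\pm iv_l$ contribute respectively
\begin{equation}
A_k=(-1)^k\frac{b\,g(u_k)}{\sin(\pi k/\al)},\qquad B_l=(-1)^l\frac{a\,g(v_l)}{\sin(\pi l\al)} .
\end{equation}
These are the terms of the two oscillating series of \cite{ghj}. For a pair,
\[
A_k+B_l=(-1)^{k+l}\Big[\frac{a\,g(v)}{\sin\pi\delta_l}-\frac{b\,g(u)}{\sin(\pi\delta_l/\al)}\Big].
\]
We write $1/\sin x=1/x+\kappa(x)$, with $\kappa$ analytic for $|x|<\pi$. The two singular coefficients are equal, since $a/(\pi\delta_l)=b\al/(\pi\delta_l)=2/(v-u)$. The singular terms therefore combine into
\begin{equation}
G_l=2\,\frac{g(v)-g(u)}{v-u}=\int_{-1}^1g'(\tau_z)\,dz . \label{G}
\end{equation}
The integral over a fixed loop around a pair of poles is analytic in $s$, so the last form remains valid when the poles merge. Adding the residue at $t=0$, we obtain the following.

\begin{itemize}
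\item[R$_1$] (Exact formula) \emph{For all $\al\ge1$, $T>0$ and real $\mu$,}
\begin{gather}
\Om(\mu)=\Om(-\mu)-\frac{\mu^3}6-\frac{\pi^2T^2\mu}6+\frac{\mu}{24}\Big(\al+\frac1\al\Big)+\Om_\osc, \label{Om}\\
\M(\mu)=\M(-\mu)-L\mu+\M_\osc,\qquad \M_\osc=-\pa_s\Om_\osc, \label{Mex}
\end{gather}
\emph{where}
\begin{align}
\Om_\osc&=\sum_{l\ge1}(-1)^{k_l+l}G_l+\Om_\reg, \label{osc}\\
\Om_\reg&=\sum_{l\ge1}(-1)^{k_l+l}\Big[a\,\kappa(\pi\delta_l)g(v_l)-b\,\kappa\Big(\frac{\pi\delta_l}\al\Big)g(u_{k_l})\Big]+\sum_{k\ {\rm unpaired}}A_k .\nonumber
\end{align}
\emph{Derivatives in $s$ and $\mu$ may be taken term by term, the integers $k_l$ being held fixed. All these series converge geometrically.}
\end{itemize}

To justify the differentiation, apply the same contour argument to the differentiated integrand. It has the same parity and the same poles, and gains only polynomial factors on the horizontal sides. Its integral over each fixed loop is the derivative of the original one. Geometric convergence follows from (\ref{unp}) and the exponential decay of $w$, which we now quantify.

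\subsection{Uniform estimates}

Let $\al$ range over a bounded interval, let $T\ge T_1>0$ and let $\mu>0$. The positive constants $C$ and $c$ depend only on the interval and on $T_1$.

For $\tau\ge2\pi b$ and $r\le3$ we have $|w^{(r)}|\le CT^rw$ and $\tau w\le CTe^{-\pi T\tau}$. Together with $|\sin\mu\tau|\le\mu\tau$, this gives
\[
|g|\le C\mu Te^{-\pi T\tau},\qquad |g^{(r)}|\le C\mu(1+\mu)^{r-1}T^{r+1}e^{-\pi T\tau}\quad(r=1,2,3).
\]
Differentiating the two forms of (\ref{G}) yields
\begin{gather}
\pa_sG_l=\int_{-1}^1\dot\tau_z\,g''(\tau_z)\,dz=\frac{2vg'(v)+2ug'(u)-(u+v)G_l}{v-u}, \label{dG}\\
\pa_s^2G_l=\int_{-1}^1\big[\dot\tau_z^2\,g'''(\tau_z)+\tau_z\,g''(\tau_z)\big]dz. \label{ddG}
\end{gather}
The coefficients of $g$ in $\Om_\reg$ are bounded, and each $s$-derivative costs at most a factor $Ck$ or $Cl$. Hence, for $r=1,2$,
\begin{align}
|\pa_s^r\Om_\reg|&\le C\mu(1+\mu)^{r-1}T^{r+1}e^{-2\pi^2bT}, \label{E1}\\
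|\pa_s^rG_l|&\le C\mu(1+\mu)^{r}T^{r+2}\,l^re^{-\pi Tt_l}, \label{E2}\\
|\pa_sG_l|&\le C\mu T^2\,l\,e^{-\pi Tt_l}/|\delta_l| . \label{E3}
\end{align}
Estimate (\ref{E2}) has no small denominator, while (\ref{E3}) is of the same order in $\mu$ as the Landau term.

\subsection{The optimal frequency ratio at zero temperature}

At $T=0$, $-\Om=\sum(\mu-x_j-y_m)_+$ is the Riesz mean of order one. Larson \cite{lar} conjectured that, for Riesz means of any order in $[0,1]$, the maximizing frequency ratios have infinitely many limit points as $\mu\to\infty$. We show that this fails at order one.

The derivation of (\ref{Om}) and (\ref{osc}) holds at $T=0$, with $K=t^{-2}$, $w=\tau^{-2}$ and $\Om(-\mu)=0$ for $\mu>0$. For bounded $\al$ and $\mu\ge1$ we have $\Om_\reg=O(1)$ and
\[
G_l=\mu\int_{-1}^1\frac{\cos\mu\tau_z}{\tau_z^2}\,dz+O(l^{-3}),\qquad |G_l|\le Cl^{-2}\min(\mu,|\delta_l|^{-1}).
\]
Put ${\cal E}=(\Om+\mu^3/6)/\mu$, and let $\mu\to\infty$ and $\al\to\al_0$ together. By dominated convergence, only the $l$ with $l\al_0\in\mathbb Z$ contribute to ${\cal E}$. For irrational $\al_0$, it follows that ${\cal E}\to(\al_0+1/\al_0)/24>1/12$. For $\al_0=p/q$,
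\[
{\cal E}=\frac{p^2+q^2}{24pq}+\frac{S(\varphi,y)}{2\pi^2pq}+o(1),\qquad
S(\varphi,y)=\frac12\int_{-1}^1\sum_{n\ge1}\frac{\cos n(\varphi+zy)}{n^2}\,dz,
\]
where $\varphi=\mu\tau_0\cosh\sigma+\pi(p+q)$ and $y=\mu\tau_0\sinh\sigma$. The series under the integral is at least $-\pi^2/12$. So for $p>q$ we get $\liminf{\cal E}\ge(p^2+q^2-1)/(24pq)\ge1/12$.

Now take $p=q=1$ and $0\le y\le2\pi$, so that $\varphi=2\pi\mu+o(1)$ modulo $2\pi$. The function $yS=\sum n^{-3}\cos n\varphi\sin ny$ has mean zero in $y$. It does not vanish identically, because $\cos\varphi$ and $\cos2\varphi$ are never both zero. Thus $\min_yS<0$, uniformly in $\varphi$ by compactness, and $\limsup_{\mu\to\infty}\min_\al{\cal E}<1/12$. Consequently \emph{the ratios which maximize the Riesz mean of order one have no limit point in $(0,\infty)$ other than $1$}. Ratios below $1$ are covered by the symmetry $\al\leftrightarrow1/\al$.

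\section{Magnetic moment}

\subsection{Resonant fields}

Let $I$ be bounded, with simplest resonance $p/q$, and let $J(y)=(\sin y-y\cos y)/y^2$ be the spherical Bessel function of order one. We claim that for large $T$, uniformly in $\al\in I$ and $\mu>0$,
\begin{equation}
\M_\osc=(-1)^{p+q}\,\frac{2\mu^2R_0}{\tau_0}\cos(\mu\tau_0\cosh\sigma)\,J(\mu\tau_0\sinh\sigma)
+O\Big(\mu e^{-cT}+\frac{\mu^2R_0}T\Big). \label{res}
\end{equation}

By (\ref{E1}) and (\ref{E3}), the term $\Om_\reg$ and the pairs with $|\delta_l|\ge\eta$ contribute $O(\mu e^{-cT})$. By (\ref{gap}) and (\ref{E2}), the remaining pairs other than $(p,q)$ contribute $O(\mu(1+\mu)T^3e^{-\pi T(\tau_0+\eta)})$. This is within the stated error, because $R_0\asymp Te^{-\pi T\tau_0}$. For $(p,q)$ itself there are two cases.

\begin{itemize}
\item {\bf Case} $|\sigma|\ge T^{-2}$. If $(p,q)$ is a pair, then $|\delta_q|\ge cT^{-2}$, and (\ref{E3}) bounds its contribution by $C\mu e^{-cT}$. Since $|J(y)|\le2/|y|$, the main term of (\ref{res}) obeys the same bound.
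\item {\bf Case} $|\sigma|\le T^{-2}$. Here $(p,q)$ is a pair, and
\[
\dot\tau_z=z\tau_0+O(T^{-2}),\qquad w(\tau_z)=\frac{R_0}{\tau_0^2}\big(1+O(T^{-1})\big).
\]
Also $g''=-\mu^2w\sin\mu\tau+O(\mu T^2w)$. Inserting these in (\ref{dG}) and using $\int_{-1}^1z\sin(yz)\,dz=2J(y)$ gives the main term.
\end{itemize}

Note that the main term vanishes at the resonance. Its extrema, of order $\mu^2$, lie on either side at a distance of order $1/\mu$.

\subsection{Weak fields}

Near $\al=1$ the Landau term is of order $s$, so we need an error which also vanishes with $s$. Let $p=q=1$, with $T$ large and $0\le s\le T^{-2}$. In (\ref{ddG}) for $l=1$ we use the expansions just given, together with
\[
g'''=-\mu^3w\cos\mu\tau+O(\mu(1+\mu)T^3w).
\]
The remainder here, the term $\tau_zg''$ and the bound (\ref{E1}) are all $O(\mu(1+\mu)T^3R_0)$. The pairs $l\ge2$ give $O(\mu(1+\mu)^2T^4e^{-3\pi^2T})$ by (\ref{E2}). Since $\mu^2T^3\le\mu^3/T+\mu T^7$, we obtain
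\begin{equation}
\pa_s\M_\osc=\mu^3R_0\int_{-1}^1z^2\cos(\mu\tau_z)\,dz+O\Big(\frac{\mu+\mu^3R_0}{T}\Big). \label{weak}
\end{equation}
At $s=0$ we have $\M_\osc=0$ by symmetry, and the main term of (\ref{weak}) is $\frac23\mu^3R_0\cos2\pi\mu$. This agrees with the first harmonic of Eq.~(34) of \cite{gs}.

\subsection{Strong fields}

We now give an estimate with absolute constants, valid for all $\al\ge1$, $T\ge b$ and real $\mu$. Let $n(E)$ be the number of $x_j$ below $E$, and put
\[
\rho=-f',\qquad d=\min(a,T),\qquad Q=\sum_jf(x_j)=\int n\rho\,dE .
\]
Note that $ad\ge1$. We have $-\M=\sum_{j,m}\phi_j(y_m)$ with $\phi_j(y)=(x_j-y)f(x_j+y)$. The Abel--Plana formula (\ref{AP}), applied to the sum over $m$, splits this into three parts.

\begin{enumerate}
\item {\bf Main part.} Writing $f$ as the integral of $\rho$ and summing over $j$, we find
\[
a\sum_j\int_0^\infty\phi_j\,dy=\frac a2\int\rho(E)\sum_{x_j<E}(E-x_j)(3x_j-E)\,dE=\int W\rho\,dE .
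\]
Here $W=0$ for $E\le x_0$, and
\begin{equation}
W(E)=\frac{an}2(E-x_{n-1})(x_n-E)\quad\mbox{for }x_{n-1}\le E\le x_n,\ n\ge1 .
\end{equation}
Since $|\rho'|\le\rho/T$, the function $\rho$ changes by a bounded factor over a distance $d$. So a fixed fraction of its mass in each cell $[x_{n-1},x_n]$ lies at least $d/4$ from both ends. There $W\ge c\,a^2d\,n$, whence $\int W\rho\ge c\,a^2d\,Q$.

\item {\bf Vertical segments.} By (\ref{strip}), $|\phi_j'(iz)|\le C[f(x_j)+x_j\rho(x_j)]$ for $|z|\le T$. Moreover $\rho(x_j)\le Cd^{-1}\int_{x_j}^{x_{j+1}}\rho$, so that $\sum x_j\rho(x_j)\le CaQ/d$. These segments therefore contribute at most
\[
a\sum_j\int_0^T|\phi_j(iz)-\phi_j(-iz)|\,e^{-2\pi az}dz\le CQ/d .
\]

\item {\bf Horizontal half-lines.} These contribute at most
\[
Cae^{-2\pi aT}\int n(E)(E+T)f(E)\,dE .
\]
For $E\ge x_0$ we have $n(E)\le2E/a$ and $f(E)\le2f(x_0)\min(1,e^{-(E-E_1)/T})$, where $E_1=\max(\mu,x_0)$. The contribution is thus at most $C(a+T+\mu_+)^3e^{-2\pi aT}Q$.
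\end{enumerate}

Collecting the three parts, we get
\begin{equation}
\M=-\Big[1+O\Big(\frac1{(ad)^2}+(a+T+\mu_+)^3e^{-2\pi aT}\Big)\Big]\int W\rho\,dE . \label{strong}
\end{equation}
The arches of $W$ are the de Haas--van Alphen oscillations. Since $W\ge0$ and the error is relative, the moment is strictly negative whenever that error is smaller than one.

\section{Phase diagram}

\subsection{Finite systems}

For an interval $I\subset[1,\infty)$, bounded or not, define
\begin{equation}
T_c(I,\mu)=\sup\{T:\ \M(\al,T,\mu')\ge0\ \mbox{ for some }\al\in I\setminus\{1\},\ \mu'\le\mu\}.
\end{equation}
This is the temperature above which the gas is diamagnetic at all fields in $I$ and all chemical potentials up to $\mu$. Let $J_*=\max|J|=J(y_*)\approx0.436$.

\begin{itemize}
\item[R$_2$] (Threshold of diamagnetism) \emph{Let $p/q$ be the simplest resonance of $I$ and put $\theta=2\pi^2\sqrt{pq}\;T_c(I,\mu)$. As $\mu\to\infty$,}
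\begin{equation}
\frac{\sinh\theta}{\theta}\sim Y(\mu)\equiv
\begin{cases}
\dfrac{12J_*}{\pi}\,\dfrac{\sqrt{pq}}{p^2-q^2}\;\mu, & p>q,\\[3mm]
2\mu^2, & p=q=1 .
\end{cases}\label{thr}
\end{equation}
\emph{Equivalently, $\theta=\log(2Y)+\log\log Y+o(1)$.}
\end{itemize}

Fix $0<\ep<1$. Since $R_0$ decreases with $T$, it suffices to prove two facts for large $\mu$. If $YR_0\le1-\ep$, then $\M<0$ for all admissible $\al$ and $\mu'$. If $YR_0=1+\ep$, then $\M>0$ for some of them.

In both situations $T\ge c\log\mu$, with $c$ depending only on $p$ and $q$. The relative error in (\ref{strong}) is then smaller than one for all $\mu'\le\mu$ and all $\al\ge\al_1$, provided $\al_1>p/q$ is a large enough constant. We may therefore assume that $I$ is bounded. By (\ref{neg}) and (\ref{Mex}), the first fact will follow from $\M_\osc<L\mu'$ for $0<\mu'\le\mu$.

\begin{enumerate}
\item {\bf Case} $p>q$. Here $1\notin I$, so $L$ is continuous and bounded away from zero on $I$. Let $L_0=(p^2-q^2)/(12pq)$ be its value at the resonance, so that $Y=2J_*\mu/(\tau_0L_0)$.

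If $YR_0\le1-\ep$, then (\ref{res}) gives, uniformly,
\[
|\M_\osc|/\mu'\le\min\big((1-\ep)L_0,\ CR_0/|\sigma|\big)+o(1).
\]
This is smaller than $L$ in a fixed neighbourhood of $p/q$ by the first bound, and elsewhere by the second.

If $YR_0=1+\ep$, choose $\sigma$ with $\mu\tau_0\sinh\sigma=\pm y_*$, taking the sign for which $\al\in I$. The cosine in (\ref{res}) has period at most $1$ in the chemical potential. So for some $\mu'\in[\mu-1,\mu]$ it equals $\pm1$ and makes the main term positive. By (\ref{neg}), $\M(-\mu')$ is negligible, and $\M=(\ep L_0+o(1))\mu>0$.

\item {\bf Case} $p=q=1$. Suppose $2\mu^2R_0\le1-\ep$, and note that $L\ge s/3$. For $0<s\le T^{-2}$, integration of (\ref{weak}) gives
\[
|\M_\osc|\le\tfrac13(1-\ep+o(1))\,s\mu'<L\mu' .
\]
For $s\ge T^{-2}$ we use $\mu R_0\le\sqrt{R_0}$ in (\ref{res}), and get $|\M_\osc|\le C\mu'e^{-cT}<L\mu'$.

If $2\mu^2R_0=1+\ep$, let $\mu'$ be the integer part of $\mu$. Then (\ref{neg}), (\ref{Mex}) and (\ref{weak}) give $\pa_s\M=(\ep/3+o(1))\mu$ at $s=0$. Hence $\M>0$ for small $s>0$.
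\end{enumerate}
This proves R$_2$.

\subsection{Thermodynamical limit}

We now fix $\al>1$ and $T>0$ and let $\mu\to\infty$. Put
\begin{equation}
\Lambda(\al,T)=\limsup_{\mu\to\infty}\M/\mu,\qquad {\cal D}_T=\{\al>1:\ \Lambda(\al,T)\le0\}.
\end{equation}
If $\Lambda<0$, all sufficiently large systems are diamagnetic. If $\Lambda>0$, there are arbitrarily large paramagnetic ones. When their denominators do not vanish, we set
\begin{equation}
c_k^+=\frac{(-1)^kR(\pi Tu_k)}{2\pi k\sin(\pi k/\al)},\qquad
c_l^-=-\frac{(-1)^lR(\pi Tv_l)}{2\pi l\sin(\pi l\al)} .
\end{equation}
For irrational $\al$ we also introduce
\begin{equation}
F_\pm(x)=\sum_{n\ge1}c_n^\pm\cos2\pi nx,\qquad
T_*(\al)=\frac b{2\pi^2}\limsup_{l\to\infty}\frac1l\log\frac1{|\delta_l|}.
\end{equation}
By the Borel--Cantelli lemma, $T_*=0$ for almost every $\al$. By Baire's theorem, $T_*=\infty$ on a dense $G_\delta$ set. We study $\Lambda$ in four steps.

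\begin{enumerate}
\item {\bf Limit formula.} Let $\al$ be irrational and $T>T_*$. For each pair,
\begin{equation}
|c^+_{k_l}|+|c_l^-|\le CTe^{-\pi Tt_l}/|\delta_l| . \label{cb}
\end{equation}
Since $t_l\ge v_l-\pi$, the series $F_\pm$ converge absolutely, and the bound (\ref{E3}) is summable over $l$. For fixed $k$ and $l$,
\[
-\pa_sA_k=\mu c_k^+\cos\mu u_k+O(1),\qquad -\pa_sB_l=\mu c_l^-\cos\mu v_l+O(1).
\]
Dominated convergence in the series for $\M_\osc/\mu$ then gives
\begin{equation}
\M/\mu=-L+F_+(\mu/a)+F_-(\mu/b)+o(1). \label{qp}
\end{equation}
By Kronecker's theorem, $\Lambda=-L+\max F_++\max F_-$.

\item {\bf A lower bound at every field.} We use the positivity argument familiar from oscillation theorems in prime number theory \cite{ing}. Suppose $\Lambda<\lambda<\infty$. The function $\psi(\mu)=\lambda\mu_+-\M(\mu)$ is nonnegative for large $\mu$, and is $O(e^{\mu/T})$ as $\mu\to-\infty$. By (\ref{lap}), its two-sided Laplace transform is
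\[
\hat\psi(t)=\frac\lambda{t^2}+\frac{\pi T}{\sin\pi Tt}\,D(t),\qquad 0<{\rm Re}\,t<1/T .
\]
Positivity implies $|\hat\psi(\ep+iv_l)|\le\hat\psi(\ep)+O(1)$ as $\ep\downarrow0$. After multiplication by $\ep^2$, the right side tends to $\lambda+L$. If $l\al\notin\mathbb Z$, then (\ref{D}) has a double pole at $iv_l$, with leading coefficient of modulus $a/(2|\sin\pi l\al|)$. The left side then tends to $|c_l^-|/2$. Hence
\begin{equation}
\Lambda\ge-L+\tfrac12|c_l^-|\qquad\mbox{whenever }l\al\notin\mathbb Z. \label{low}
\end{equation}
It follows that $\Lambda=+\infty$ for $T<T_*$. Also, $|c_q^-|\to\infty$ as $\al$ approaches $p/q$. So ${\cal D}_T$ omits a punctured neighbourhood of every rational number.

\item {\bf Monotonicity in temperature.} For $T'>T$, formula (\ref{nu}) gives $\M_{T'}=\nu*\M_T$, where $\nu$ is a strictly positive probability density with exponential tails. A bound $\M_T\le\lambda\mu_++C$ thus implies $\M_{T'}\le\lambda\mu_++C'$. So $\Lambda$ is nonincreasing in $T$.

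For $T'>T>T_*$, the functions $F_\pm$ at $T'$ are averages, with weight $\nu$, of translates of those at $T$. The latter are continuous and not constant, so their maxima decrease strictly. These maxima are also continuous in $T$ and tend to zero as $T\to\infty$.

\item {\bf Measure of the paramagnetic set.} Let $I\subset(1,\infty)$ be bounded, with its simplest resonance $p/q$ in its interior, and let $T\to\infty$. We may assume $T_*(\al)=0$. The coefficients $c^\pm$ of the unpaired integers and of the pairs with $|\delta_l|\ge\eta$ have total modulus $O(e^{-cT})$.

By (\ref{gap}) and (\ref{cb}), each other pair except $(p,q)$ contributes at most $\ep_l/|\delta_l|$, where
\[
\ep_l=CT\exp[-\pi T\max(\tau_0+\eta,\,cl)].
\]
The set of $\al\in I$ such that $|\delta_l|<Tl^2\ep_l$ for some $l$ has measure at most $C\sum_l Tl^2\ep_l=o(R_0)$. Outside this set, these pairs contribute $O(1/T)$ in all.

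The pair $(p,q)$ contributes $O(e^{-cT})$ if $|\sigma|\ge T^{-2}$. Otherwise $|c_p^+|$ and $|c_q^-|$ are both $(1+o(1))R_0/(4\pi^2pq|\sigma|)$. Therefore, outside a set of measure $o(R_0)$,
\[
\Lambda=-L+\frac{(1+o(1))R_0}{\pi^2q^2\,|\al-p/q|}+o(1).
\]
Up to measure $o(R_0)$, the set where $\Lambda>0$ is thus $|\al-p/q|<R_0/(\pi^2q^2L_0)$.
\end{enumerate}

These four steps establish the following.

\begin{itemize}
\item[R$_3$] (Limiting phase boundary) \emph{Let $\al$ be irrational with $T_*(\al)<\infty$. There is a finite $T_\infty(\al)\geq T_*(\al)$ such that $\Lambda>0$ for $T<T_\infty$ and $\Lambda<0$ for $T>T_\infty$. It is the unique root $T>T_*$ of}
\begin{equation}
\max F_++\max F_-=\frac1{12}\Big(\al-\frac1\al\Big)
\end{equation}
\emph{if such a root exists, and equals $T_*$ otherwise. If $T_*(\al)=\infty$, then $\Lambda=+\infty$ at all temperatures.}

\item[R$_4$] (The diamagnetic set) \emph{For every $T>0$ the set ${\cal D}_T$ is nowhere dense. If the bounded interval $I\subset(1,\infty)$ has its simplest resonance $p/q$ in its interior, then}
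\begin{equation}
{\rm meas}\,(I\setminus{\cal D}_T)\sim\frac{24\,p}{\pi^2q\,(p^2-q^2)}\;R\big(2\pi^2\sqrt{pq}\,T\big)\qquad(T\to\infty).
\end{equation}
\end{itemize}

\subsection*{Discussion}

We compare these results with the picture of \cite{ghj,ifu}, using $N\sim\mu^2/2$.

\begin{enumerate}
\item {\bf Landau regime.} Taking $I=[1,\infty)$ in R$_2$, an isotropic well becomes diamagnetic at every field when
\[
\frac{\sinh\theta}\theta\sim4N,\qquad\theta=\frac{2\pi^2k_BT}{\hbar\om_0}.
\]
That this temperature is necessary can be anticipated from the zero-field formula of \cite{gs}. Result R$_2$ shows that it is also sufficient, for all fields. For an anisotropic well the threshold is the first line of (\ref{thr}), with $q=1$ and $p=\lceil\om_x/\om_y\rceil$. The growth with $N$ is slow: for $N=5000$, the size used in \cite{ifu}, the leading-order formula gives $k_BT_c\approx0.67\,\hbar\om_0$. This explains why the border $k_BT=\hbar\om_+$ is a fair guide at that size and in weak fields.

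\item {\bf Mesoscopic regime.} Beside each resonance $p/q>1$, paramagnetism survives up to $k_BT\sim(\hbar\om_-/4\pi^2q)\log N$. The height thus follows Thomae's function $p/q\mapsto1/q$. As $N$ grows, every resonance eventually crosses any fixed temperature, in agreement with R$_4$.

\item {\bf De Haas--van Alphen regime.} Formula (\ref{strong}) gives the waveform with a small relative error when $\al$ is large and $T/b$ is large compared with $\log(a+T+\mu_+)$. In this range the oscillations never change the sign of the moment.
\end{enumerate}

Two statements of \cite{ghj} need correction. First, the series $\sum B_l$ does not converge for every irrational $\al$. For $T<T_*$ it is a trigonometric series in $\mu$ with unbounded coefficients, so by the Cantor--Lebesgue theorem it diverges for almost every $\mu$. On a dense set of fields this happens at every temperature.

Second, the thermodynamical limit is not paramagnetic in the sense of Eq.~(4.17) of that paper, where $M/\mu$ tends to a positive constant. Indeed, (\ref{lap}) gives
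\[
\lim_{\ep\downarrow0}\ep^2\int\M\,e^{-\ep\mu}d\mu=-L ,
\]
so $\liminf\M/\mu\le-L<0$ at every nonzero field and every temperature. The positive value arises from differentiating a term of order $\mu$ in a Berezin--Lieb estimate whose uncertainty is of order $\mu^2$.

\section{Fixed number of electrons}

Equivalence of ensembles is assumed in \cite{ghj,ifu}. It needs a proof, because one electron at the Fermi level can carry a moment as large as the whole Landau term. Let $\M_N$ be the canonical analogue of $\M$. We let $N\to\infty$ in two regimes:
\begin{itemize}
\item[(A)] $\al$ is irrational and $T>T_*(\al)$, both being fixed;
\item[(B)] $\al$ lies in a bounded interval $I$, while $T\to\infty$ with $T=O(\log N)$.
\end{itemize}

Label the levels by $i$, let $X_i$ be the value of $x_j-y_m$, and choose $\mu$ so that $\sum f_i=N$. The number of levels below $E\geq0$ is $E^2/2+O(1+E)$, so $\mu\sim\sqrt{2N}$. Differentiating (\ref{Om}) gives $N=\mu^2/2+O(T^2)-\pa_\mu\Om_\osc$. Here $\pa_\mu\Om_\reg=O(1)$ and $|\pa_\mu G_l|\le C\mu T^2e^{-\pi Tt_l}$. In regime (A), each $\pa_\mu G_l$ is moreover bounded in $\mu$. So $\pa_\mu\Om_\osc=o(\mu)$ in both regimes, and
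\begin{equation}
\mu=\sqrt{2N}+o(1). \label{muN}
\end{equation}

The canonical ensemble is obtained by conditioning independent occupation numbers $n_i$, of means $f_i$, on $\sum n_i=N$. We follow the Fourier method used for such conditioned variables by H\'ajek \cite{haj}. Put $\Delta_i=f_i(1-f_i)$ and $V=\sum\Delta_i$. A unit interval at large energy $E$ contains between $cE$ and $CE$ levels. Hence $V\asymp T\mu$ and $\sum|X_i|\Delta_i\le C\mu V$.

Let $\Phi(y)$ be the characteristic function of $\sum n_i-N$. Then
\[
\big\langle(n_i-f_i)\,{\bf 1}_{\sum n=N}\big\rangle=\frac{\Delta_i}{2\pi}\int_{-\pi}^\pi\Phi(y)\,\frac{e^{{\rm i}y}-1}{1-f_i+f_ie^{{\rm i}y}}\,dy .
\]
Since $|1-f_i+f_ie^{{\rm i}y}|^2=1-4\Delta_i\sin^2(y/2)$, the product $\Phi$ is bounded by $Ce^{-2V\sin^2(y/2)}$, with or without its $i$-th factor. For $|y|\le1$ we have $\log\Phi=-Vy^2/2+O(V|y|^3)$. The event $\sum n_i=N$ therefore has probability asymptotic to $(2\pi V)^{-1/2}$.

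For $|y|\le1$, the fraction in the integrand is ${\rm i}y-\frac12(1-2f_i)y^2+O(|y|^3)$. The range $|y|>1$ is exponentially small in $V$. Consequently, uniformly in $i$,
\[
\langle n_i\rangle_N-f_i=\Delta_i\big[\beta_1+\beta_2(1-2f_i)+O(V^{-3/2})\big],
\]
where $\beta_1=O(V^{-1/2})$ and $\beta_2=O(V^{-1})$ do not depend on $i$. Now $\Delta_i=T\pa_\mu f_i$ and $\Delta_i(1-2f_i)=T^2\pa_\mu^2f_i$. Multiplying by $-X_i$ and summing, we get
\begin{equation}
\M_N=\M+\beta_1T\,\pa_\mu\M+\beta_2T^2\,\pa_\mu^2\M+O(\mu V^{-1/2}). \label{can}
\end{equation}

A $\mu$-derivative multiplies $g$ by $\tau$ and shifts its phase. For $\mu\ge1$, the estimates (\ref{E1})--(\ref{E3}) thus hold for the first two $\mu$-derivatives, with an extra factor $l^2$ in the last two. Hence $\pa_\mu\M$ and $\pa_\mu^2\M$ are $O(\mu)$ in regime (A). By the splitting of Section 4.1, they are $O(\mu+T^2\mu^2R_0)$ in regime (B). Combining (\ref{muN}) and (\ref{can}), we arrive at the last result.

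\begin{itemize}
\item[R$_5$] (Canonical ensemble) \emph{Put $\mu=\sqrt{2N}$. In regime} (A), \emph{formula (\ref{qp}) holds for $\M_N$. In regime} (B), \emph{$\M_N+L\mu$ equals the main term of (\ref{res}) up to $o(\mu+\mu^2R_0)$.}
\end{itemize}

The gaps between successive values of $\sqrt{2N}$ tend to zero, so $\limsup\M_N/\sqrt{2N}=\Lambda$ in regime (A). For almost every field, $T_\infty(\al)$ is therefore also the canonical phase boundary.

\section{Conclusion}

Pairing the poles gives an expression for the magnetic moment of a harmonically confined gas which is exact and convergent at every field. From it we have obtained the boundary of the diamagnetic phase, both for large finite systems and in the thermodynamical limit. In both cases the boundary is governed by the arithmetic of $\om_+/\om_-$.

The threshold R$_2$ is asymptotic, and we have not computed the constants in its error terms. It is proved in the grand canonical ensemble; at fixed $N$ we have proved R$_5$ only, which does not resolve the weak-field threshold. Anharmonicity, disorder and interactions have been left out. One expects them to suppress the resonances of high order, and it would be of interest to know how many survive a given perturbation.

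\section*{Appendix: Fermi-Dirac formulas}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

For $0<{\rm Re}\,t<1/T$, Euler's beta integral gives
\begin{equation}
\int_{-\infty}^{\infty}\frac{e^{-\mu t}\,d\mu}{1+e^{(E-\mu)/T}}=\frac{\pi T}{\sin\pi Tt}\,e^{-Et}. \label{lap}
\end{equation}
An integration by parts shows that the transform of $T\log(1+e^{(\mu-E)/T})$ is $K(t)e^{-Et}$. Inverting and summing over the levels gives (\ref{int}), all sums and integrals being absolutely convergent. At $T=0$ the same holds for $(\mu-E)_+$, with $K=t^{-2}$.

The probability density $\rho=-f'$, centred at $\mu$, has Fourier transform $R(\pi T\tau)$. For $T'>T$ put $\vartheta=\pi T/T'$. The classical integral
\[
\int_{-\infty}^{\infty}\frac{e^{ixy}\,dx}{\cosh x+\cos\vartheta}=\frac{2\pi\sinh\vartheta y}{\sin\vartheta\,\sinh\pi y}
\]
shows that $R(\pi T'\tau)/R(\pi T\tau)$ is the Fourier transform of a positive density $\nu$, so that
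\begin{equation}
f_{T'}=\nu*f_T,\qquad \nu(x)=\frac{\sin\vartheta}{2\pi T\,[\cosh(x/T')+\cos\vartheta]} . \label{nu}
\end{equation}
This is the well-known self-decomposability of the logistic law.

For $r>0$ one has $|1+re^{i\varphi}|\ge(1+r)\cos(\varphi/2)$. Together with $f'=-f(1-f)/T$, this gives, for real $E$ and real $z$ with $|z|\le T$,
\begin{equation}
|f(E+iz)|\le Cf(E),\qquad |f'(E+iz)|\le C\rho(E),\qquad T\rho(E)\le f(E). \label{strip}
\end{equation}

Finally, let $\phi$ be analytic and exponentially decaying in the closed half-strip ${\rm Re}\,y\ge0$, $|{\rm Im}\,y|\le T$. Let $\Gamma_\pm$ run from $0$ to $\pm iT$ and then to $\pm iT+\infty$. Integrating $\pi a\tan(\pi ay)\,\phi(y)$ around the half-strip yields a form of the Abel--Plana formula:
\begin{equation}
\sum_{m\ge0}\phi(y_m)=a\int_0^\infty\phi(y)\,dy-a\sum_\pm\int_{\Gamma_\pm}\frac{\phi(y)\,dy}{1+e^{\mp2\pi iay}} . \label{AP}
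\end{equation}

\end{document}
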